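\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generic singularities of line fields\\ via scalar differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boscain, Sacchelli and Sigalotti proved that the line field bisecting a generic pair of vector fields on a Riemannian surface is locally structurally stable and has only Lemon, Monstar and Star singularities. We give a short, self-contained proof of their theorem. The idea is to cut a neighborhood of a singularity into one or three half-discs, on each of which the integral manifolds are the solutions of a scalar differential equation with bounded right-hand side. The topological equivalence is then obtained by matching solutions with the same initial value. The difference between a Lemon and a Monstar is the difference between uniqueness and non-uniqueness for a Cauchy problem.
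\end{abstract}

\section{Introduction}

A line field prescribes a tangent direction, without orientation, at each point of a surface outside a singular set. Fingerprints, nematic liquid crystals and the principal directions of a surface in $\R^3$ provide familiar examples. For principal directions, the three generic patterns near a singularity were found by Darboux \cite{Darboux}, and they are now called Lemon, Monstar and Star \cite{BH}. Their structural stability is due to Sotomayor and Gutierrez \cite{SG}. The same patterns occur for binary differential equations and for more general fields of line elements, see \cite{HW,Guinez,BF,BN}.

Boscain, Sacchelli and Sigalotti \cite{BSS} represent a line field as the bisector of two vector fields, which gives a natural meaning to genericity. They prove that a generic bisector is locally structurally stable and exhibits only the three patterns of Darboux. Their proof first classifies linear pairs, with separate normal forms and computations for foci, nodes and saddles. It then blows up the singularity into a vector field on an annulus, cuts the annulus along the separatrices of the saddles, builds an equivalence on each type of cell, and projects it back to the surface. The classical treatment of umbilics \cite{SG,BF} also goes through a resolution into saddles and nodes, see the survey \cite{survey}.

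The purpose of this paper is to prove the theorem of \cite{BSS} without that machinery. We cut along one or three straight rays, \emph{transverse} to the line field, and open each sector into a half-disc by the map $z^{1/2}$ or $z^{3/2}$. The triangle inequality shows that the line field then has slope smaller than $1$. Its integral manifolds are therefore graphs, and one formula, \eqref{E:H} below, gives the equivalence in all three cases. The formula is the identity on the cuts, so no adjustment is needed to glue the pieces. We use neither normal forms, nor the stable manifold theorem, nor the Hartman--Grobman theorem. The local analysis needs only existence, uniqueness and continuous dependence for smooth scalar equations.

Several ingredients are classical. The description of a line field as the square root of a complex function is familiar from Hopf \cite{Hopf}. The maps $z^{1/2}$ and $z^{3/2}$ are the natural parameters of a quadratic differential at a simple pole and at a simple zero \cite{Strebel}. The determinant and the cubic form which distinguish the three types are those of the theory of umbilics \cite{Darboux,BH,BF}. Funnels of solutions go back to Peano, and counting solutions through their slope at the origin is a standard device \cite[Chapters II and VIII]{Hartman}. Our contribution is the reduction to equations of bounded slope and the resulting construction of the equivalence, for which we know of no earlier reference.

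The paper is organized as follows. Section~\ref{S:def} recalls the setting and states the result. Section~\ref{S:basic} introduces two invariants of a singularity and shows that generically they do not vanish. Section~\ref{S:main} contains the local analysis and the proof of the theorem. In Section~\ref{S:metric} we let the metric vary and confirm a statement left open in \cite{BSS}.

\section{Basic definitions and statement of the main result}\label{S:def}

Throughout, $(M,g)$ is a Riemannian surface, not necessarily compact or orientable, and all data are $C^\infty$. The terminology is that of \cite{BSS}.

\begin{defn}
A \emph{proto-line-field} is a pair $L=(X,Y)$ of vector fields on $M$. Its \emph{singularities} are the points where $X$ or $Y$ vanishes. At any other point, $B(X,Y)$ denotes the line bisecting $X$ and $Y$ for the metric $g$. The \emph{integral manifolds} of $L$ are those of the line field $B(X,Y)$.
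\end{defn}

\begin{ex}\label{Ex:models}
The \emph{Lemon}, \emph{Monstar} and \emph{Star} models are, in this order, the following pairs on the Euclidean plane:
\[
\big((x+y,\,y-x),\,(1,1)\big),\qquad \big((x,\,3y),\,(1,0)\big),\qquad \big((x,\,-y),\,(1,0)\big).
\]
\end{ex}

\begin{defn}
We say that $L$ at $p$ is \emph{topologically equivalent} to $\tilde L$ at $\tilde p$ if some homeomorphism between neighborhoods of these points sends $p$ to $\tilde p$ and integral manifolds onto integral manifolds. A singularity is a Lemon, a Monstar or a Star if it is equivalent to the corresponding model at the origin. In any of these cases it is called \emph{Darbouxian}.
\end{defn}

We write $\W^\ell(M)$ for the space of proto-line-fields with the Whitney $C^\ell$-topology. A property is \emph{generic} if it holds on a countable intersection of open dense sets.

\begin{defn}
A proto-line-field $L$ is \emph{locally structurally stable} if, for every $p\in M$ and every neighborhood $U$ of $p$, each $\tilde L$ close enough to $L$ in $\W^1(M)$ is topologically equivalent, at some point of $U$, to $L$ at $p$.
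\end{defn}

\begin{thm}[Genericity theorem \cite{BSS}]\label{T:main}
A generic element of $\W^1(M)$ is locally structurally stable, and all its singularities are Darbouxian.
\end{thm}

\section{Basic properties of proto-line-fields}\label{S:basic}

\subsection{Two invariants of a singularity}

A local orthonormal frame $(e_1,e_2)$ identifies tangent vectors with complex numbers. The complex function
\[
q=XY
\]
vanishes exactly at the singularities. Elsewhere $B(X,Y)$ makes the angle $\frac12(\arg X+\arg Y)$ with $e_1$, so it is spanned by either square root of $q$.

At each point write $dq(v)=av+b\bar v$, with $a,b\in\C$, and set
\[
D=|a|^2-|b|^2,\qquad C(v)=\im\big(\bar v^2(av+b\bar v)\big).
\]
Thus $D=\det dq$, and $C$ is a real cubic form in $(\re v,\im v)$. Let $\Delta$ be the discriminant of $C$. It is a polynomial in the coefficients of $C$, positive when $C$ has three distinct real linear factors and negative when $C$ has one real and two non-real ones.

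At a singularity, $a$ and $b$ depend on the frame only through its value at that point. Rotating the frame by $\alpha$ replaces $(a,b)$ by $(e^{-i\alpha}a,e^{-3i\alpha}b)$ and $C(v)$ by $C(e^{i\alpha}v)$. Reversing $e_2$ replaces $(a,b)$ by $(\bar a,\bar b)$ and $C(v)$ by $-C(\bar v)$. Hence $D$ and $\Delta$ are invariants of the singularity.

We call a singularity \emph{nondegenerate} if $D\neq0$. Since $dq=Y\,dX+X\,dY$, this means that one of the two vector fields has a nondegenerate zero and the other does not vanish.

\begin{ex}\label{Ex:signs}
With $z=x+iy$, the models of Example~\ref{Ex:models} give
\[
\begin{array}{l|c|c|c|c}
 & q & C(z) & D & \Delta\\ \hline
\text{Lemon} & 2z & -2y(x^2+y^2) & + & -\\
\text{Monstar} & 2z-\bar z & y(x^2-3y^2) & + & +\\
\text{Star} & \bar z & y(y^2-3x^2) & - & +
\end{array}
\]
\end{ex}

\subsection{Generically the invariants do not vanish}

The next proof is the usual argument for Thom's transversality theorem.

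\begin{prop}\label{P:generic}
Let $\U$ be the set of proto-line-fields such that $D\Delta\ne0$ at every singularity. Then $\U$ is a countable intersection of open dense subsets of $\W^1(M)$.
\end{prop}

\begin{proof}
Cover $M$ by a countable, locally finite family of compact sets $K$, each contained in a chart with an orthonormal frame. On such a chart the $1$-jet $(X,Y,dX,dY)$ takes its values in $\R^{12}$, and $D\Delta$ is a polynomial on $\R^{12}$. Let $\U_K$ be the set of pairs whose $1$-jet avoids, over $K$, the closed set
\[
\Sigma=\{XY=0,\ D\Delta=0\}\subset\R^{12}.
\]
Then $\U_K$ is open and $\U=\bigcap_K\U_K$. It remains to show that $\U_K$ is dense.

By Example~\ref{Ex:signs} and symmetry, $D\Delta$ vanishes identically on neither $\{X=0\}$ nor $\{Y=0\}$. The zeros of a nonzero polynomial lie in finitely many smooth hypersurfaces, because at each of them some partial derivative, of order $\ge0$, vanishes with nonzero differential. So $\Sigma$ lies in finitely many submanifolds of codimension $3$.

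Given $L$, set $L_\lambda=L+\chi\lambda$. Here $\chi$ has compact support in the chart and equals $1$ near $K$, and $\lambda$ ranges over the $12$-dimensional space of real affine maps $\R^2\to\C^2$. For $p$ near $K$, the map sending $(p,\lambda)$ to the $1$-jet of $L_\lambda$ at $p$ is a submersion. The preimage of $\Sigma$ thus lies in finitely many submanifolds of dimension $11$, whose projections to the space of $\lambda$'s have measure zero. Hence $L_\lambda\in\U_K$ for arbitrarily small $\lambda$.
\end{proof}

\begin{rk}\label{R:open}
The set $\U$ is itself open and dense, even if $M$ is not compact. It is open because the cover is locally finite. It is dense because each $\U_K$ is also open and dense in $\W^\infty(M)$, which is a Baire space \cite[Chapter 2, Section 4]{Hirsch}.
\end{rk}

\section{Reduction to scalar equations and proof of Theorem~\ref{T:main}}\label{S:main}

\subsection{Cutting a singularity into half-discs}\label{SS:cut}

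Let $p$ be a nondegenerate singularity, and set
\[
k=1\ \text{ if } D>0,\qquad k=3\ \text{ if } D<0.
\]
Rotate the frame so that, at $p$, the one of $a,b$ with larger modulus is real and positive. The function $Q(\theta)=ae^{-i\theta}+be^{-3i\theta}$ then satisfies
\begin{equation}\label{E:Q}
\re\big(e^{ik\theta}Q(\theta)\big)\ge\big||a|-|b|\big|>0,\qquad \im Q(\theta)=C(e^{i\theta}).
\end{equation}

Choose a chart $z=x+iy=re^{i\theta}$ centered at $p$, with $(\partial_x,\partial_y)=(e_1,e_2)$ at $p$. The function
\[
\frac{q(re^{i\theta})}{r}=\int_0^1 \big(\cos\theta\,\partial_xq+\sin\theta\,\partial_yq\big)(tre^{i\theta})\,dt
\]
is smooth up to $r=0$, where it equals $e^{2i\theta}Q(\theta)\neq0$. For small $\delta>0$ it therefore has a smooth, nowhere vanishing square root $\zeta$ on $[0,\delta]\times\R$. The vector $(\re\zeta)e_1+(\im\zeta)e_2$ spans $B(X,Y)$ for $r>0$. Its expression in the chart is smooth and nonzero on $[0,\delta]\times\R$, and equals $\zeta$ for $r=0$. Write the argument of this expression as $\theta+\psi(r,\theta)$, with $\psi$ smooth. Then $\psi$ is the Euclidean angle, in the chart, from the radial direction to $B(X,Y)$, and $\psi_0=\psi(0,\cdot)$ satisfies
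\begin{equation}\label{E:psi}
e^{2i\psi_0}=Q/|Q|.
\end{equation}
By \eqref{E:Q} and \eqref{E:psi}, $\cos(2\psi+k\theta)$ is positive for $r=0$. It is periodic in $\theta$, so after shrinking $\delta$ it is positive for $r\le\delta$. Equivalently,
\begin{equation}\label{E:slope}
|\tan(\psi+k\theta/2)|<1 .
\end{equation}

Now cut the disc $\{r\le\delta\}$ into the $k$ sectors $|\theta-2\pi j/k|\le\pi/k$, for $j=0,\dots,k-1$. When $k=1$ the only sector is a slit disc, and we keep the two sides of the slit distinct. On the $j$-th sector use the coordinate
\[
w=\xi+i\eta=r^{k/2}e^{i(k\theta/2-\pi j)},
\]
which ranges over the half-disc $\{\xi\ge0,\ |w|\le\delta^{k/2}\}$. The disc is recovered by the following rule, with indices taken modulo $k$:
\begin{equation}\label{E:glue}
\text{for $\eta\ge0$, the point $(0,\eta)$ of half-disc $j$ is the point $(0,-\eta)$ of half-disc $j+1$.}
\end{equation}

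Away from the origin, $z\mapsto w$ is conformal and sends rays to rays. The line field thus makes the angle $\arg w+\psi$ with the $\xi$-axis, and its slope is $f=\tan(\psi+k\theta/2)$. By \eqref{E:slope}, \emph{the integral manifolds in each half-disc are the graphs of the solutions of}
\begin{equation}\label{E:ode}
\frac{d\eta}{d\xi}=f(\xi,\eta),\qquad\text{where $|f|<1$ and $f$ is smooth except at the origin.}
\end{equation}

A \emph{solution from the origin} is a germ of solution of \eqref{E:ode}, defined for small $\xi>0$, that tends to $0$ with $\xi$. We shall see that there is always at least one. The half-disc is called \emph{thin} if there is exactly one, and \emph{thick} otherwise.

\subsection{Proof of Theorem~\ref{T:main}}

The proof rests on two propositions, established in Sections~\ref{SS:equiv} and~\ref{SS:count}.

\begin{prop}\label{P:equiv}
Consider two nondegenerate singularities with the same $k$. If for each $j$ their $j$-th half-discs are both thin or both thick, then the singularities are topologically equivalent.
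\end{prop}

\begin{prop}\label{P:count}
If $D<0$, the three half-discs are thin. If $D>0$, the only half-disc is thin when $\Delta<0$ and thick when $\Delta>0$.
\end{prop}

\begin{cor}\label{C:class}
Every nondegenerate singularity is Darbouxian. It is a Star if $D<0$, a Lemon if $D>0$ and $\Delta<0$, and a Monstar if $D>0$ and $\Delta>0$.
\end{cor}

\begin{proof}
By Proposition~\ref{P:count}, a nondegenerate singularity consists of one thin half-disc, one thick half-disc, or three thin ones. By the same proposition and Example~\ref{Ex:signs}, these cases are realized by the Lemon, the Monstar and the Star respectively. Proposition~\ref{P:equiv} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $L$ belong to the set $\U$ of Proposition~\ref{P:generic}. Its singularities are Darbouxian by Corollary~\ref{C:class}. To prove stability, fix $p\in M$ and a neighborhood $U$ of $p$.

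If $p$ is not a singularity of $L$, it is not a singularity of any nearby pair, and the flow-box theorem gives the equivalence.

If $p$ is a singularity, fix a frame near $p$ and a closed disc in $U$, centered at $p$, on which $D\Delta\neq0$. Let $\tilde L$ be close to $L$ in $\W^1(M)$. Then $\tilde D$ and $\tilde\Delta$ have the same signs as $D$ and $\Delta$ on the disc. Moreover $\tilde q$ vanishes at some point $\tilde p$ of the disc, since $p$ is a nondegenerate zero of $q$. By Corollary~\ref{C:class}, $L$ at $p$ and $\tilde L$ at $\tilde p$ are equivalent to the same model.
\end{proof}

\subsection{Construction of the topological equivalence}\label{SS:equiv}

\begin{proof}[Proof of Proposition~\ref{P:equiv}]
Choose $\eps>0$ so that all the half-discs contain $[0,\eps]\times[-3\eps,3\eps]$, and consider one of them. For $|t|\le2\eps$, let $u_t$ be the solution of \eqref{E:ode} with $u_t(\eps)=t$. Since $|f|<1$, it exists on $(0,\eps]$ and extends to a $1$-Lipschitz function on $[0,\eps]$. The map
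\[
\Phi(\xi,t)=(\xi,u_t(\xi))
\]
is continuous for $\xi>0$ by continuous dependence, and then up to $\xi=0$ by the Lipschitz bound. By uniqueness, two of the graphs can meet only at the origin.

It follows that the initial value $m(t)=u_t(0)$ is a continuous nondecreasing function of $t$ which takes no nonzero value twice. As $|m(t)-t|\le\eps$, its range contains $[-\eps,\eps]$. Hence
\[
T=m^{-1}([-\eps,\eps])\qquad\text{and}\qquad J=m^{-1}(0)
\]
are nonempty compact intervals. A solution from the origin satisfies $|\eta|\le\xi$, so it continues up to $\xi=\eps$. These solutions are therefore the $u_t$ with $t\in J$, and $J$ is a point exactly when the half-disc is thin.

The set $A=\Phi([0,\eps]\times T)$ is the region between the solutions through $(0,-\eps)$ and $(0,\eps)$. It is a neighborhood of the origin in the half-disc. The map $\Phi:[0,\eps]\times T\to A$ is a quotient map by compactness, and its only nontrivial fiber, if any, is $\{0\}\times J$.

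Denote by tildes the same objects for the corresponding half-disc of the second singularity. By hypothesis there is an increasing bijection $J\to\tilde J$. Extend it to $\sigma:T\to\tilde T$ by setting $\sigma=\tilde m^{-1}\circ m$ outside $J$. Then $\sigma$ is an increasing bijection between intervals, hence a homeomorphism, and $\tilde m\circ\sigma=m$. Define
\begin{equation}\label{E:H}
H\big(\xi,u_t(\xi)\big)=\big(\xi,\tilde u_{\sigma(t)}(\xi)\big).
\end{equation}
The quotient maps $\Phi$ and $\tilde\Phi\circ(\mathrm{id}\times\sigma)$ have the same fibers, so $H$ is a well-defined homeomorphism from $A$ onto $\tilde A$. It sends graphs of solutions onto graphs of solutions, and it is the identity on $\{0\}\times[-\eps,\eps]$.

The $k$ maps $H$ thus respect the rule \eqref{E:glue}. They define a homeomorphism between compact neighborhoods of the two singularities, sending one singularity to the other. In these neighborhoods an integral manifold is either the graph of a solution from the origin, or the union of two graphs whose initial points are identified by \eqref{E:glue}. Integral manifolds are therefore sent onto integral manifolds.
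\end{proof}

\subsection{Counting the solutions from the origin}\label{SS:count}

\begin{proof}[Proof of Proposition~\ref{P:count}]
In the $j$-th half-disc set $s=\eta/\xi$, so that
\[
r=\xi^{2/k}(1+s^2)^{1/k},\qquad \theta=\tfrac2k(\pi j+\arctan s).
\]
Equation \eqref{E:ode} becomes
\begin{equation}\label{E:s}
\xi\,\frac{ds}{d\xi}=G(\xi,s),\qquad G(\xi,s)=\tan\big(\arctan s+\psi(r,\theta)\big)-s,
\end{equation}
and the solutions from the origin are those with $|s|\le1$ for all small $\xi$. Both $G$ and $\partial_sG$ are continuous up to $\xi=0$. By \eqref{E:slope}, the function $G_0=G(0,\cdot)$ is positive for $s\le-1$ and negative for $s\ge1$. In particular it has a zero.

\medskip\noindent\emph{The zeros of $G_0$.}
By \eqref{E:psi}, $G_0(s)=0$ if and only if $Q(\theta)$ is real and positive. Since $Q(\theta+\pi)=-Q(\theta)\neq0$, each line on which $C$ vanishes contains exactly one ray on which $Q$ is positive. This ray is not a cut, because on the cuts $e^{ik\theta}=-1$ and so $\re Q<0$ by \eqref{E:Q}. The zeros of the $k$ functions $G_0$ are thus in bijection with the lines on which $C$ vanishes. At such a zero,
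\[
G_0'(s)=\tfrac2k\,\psi_0'(\theta),\qquad \frac{d}{d\theta}C(e^{i\theta})=2|Q(\theta)|\,\psi_0'(\theta),
\]
so simple factors of $C$ correspond to simple zeros of $G_0$.

If $k=3$, the nonzero cubic form $C$ vanishes on at least three lines, one for each half-disc. So it has exactly three real factors, all simple, and each $G_0$ has a single zero, which is simple. If $k=1$, then $G_0$ has a single, simple zero when $\Delta<0$, and three simple zeros when $\Delta>0$. It remains to treat these two situations.

\medskip\noindent\emph{Three simple zeros give a thick half-disc.}
There are $s_-<s_+$ in $(-1,1)$ such that $G(\xi,s_-)<0<G(\xi,s_+)$ for $\xi=0$, and hence for $\xi\le\xi_0$ with $\xi_0$ small. As $\xi$ decreases from $\xi_0$, a solution of \eqref{E:s} cannot leave $[s_-,s_+]$. Every value $s(\xi_0)$ in this interval thus gives a solution from the origin.

\medskip\noindent\emph{A single, simple zero gives a thin half-disc.}
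At this zero $G_0'<0$. So there are an interval $I\subset(-1,1)$ around it and constants $c,\xi_0>0$ such that, for $\xi\le\xi_0$ and $|s|\le1$,
\[
G\ge c\ \text{ to the left of } I,\qquad \partial_sG\le-c\ \text{ on } I,\qquad G\le-c\ \text{ to the right of } I.
\]
Suppose that a solution of \eqref{E:s} lies in $[-1,1]\setminus I$ for some $\xi\le\xi_0$. As $\log\xi\to-\infty$, it moves away from $I$ with speed at least $c$, and it leaves $[-1,1]$. The solutions from the origin therefore stay in $I$ for $\xi\le\xi_0$. The difference $\rho\ge0$ of two of them satisfies $\xi\rho'\le-c\rho$. Thus $\xi^c\rho$ is nonnegative and nonincreasing, and it tends to $0$ as $\xi\to0$. Hence $\rho=0$.
\end{proof}

\section{The role of the metric $g$}\label{S:metric}

A change of metric can turn a Lemon into a Monstar \cite[Section 6.1]{BSS}, and $\Delta$ vanishes at the transition. The first assertion of Corollary~\ref{C:class} covers the case $\Delta=0$ as well. For umbilics, this case has been analyzed by means of non-hyperbolic equilibria, see \cite{GS} and the references there. Here it needs no separate argument, and it has the following consequence.

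\begin{cor}
There is a set of pairs $(X,Y)$, open and dense in $\W^\ell(M)$ for every $\ell\ge1$, whose singularities are Darbouxian for every Riemannian metric on $M$.
\end{cor}

\begin{proof}
Take the pairs with only nondegenerate singularities. This condition does not involve the metric and is open in $\W^1(M)$. It holds on $\U$, which is dense in $\W^\infty(M)$ by Remark~\ref{R:open}. Now apply Corollary~\ref{C:class}.
\end{proof}

\begin{rk}
In \cite[Section 6.2]{BSS} a metric $g_{X,Y}$ is built from a generic pair $(X,Y)\in\W^2(M)$ and its Lie brackets. The authors expect, but do not prove, that generically the singularities of $(X,Y)$ are Darbouxian for $g_{X,Y}$. The corollary shows that this is true, since it allows the metric to depend on the pair in any way.
\end{rk}

\begin{thebibliography}{99}

\bibitem{BH} M.~V. Berry and J.~H. Hannay. Umbilic points on Gaussian random surfaces. \emph{J. Phys. A}, 10:1809--1821, 1977.

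\bibitem{BSS} U.~Boscain, L.~Sacchelli, and M.~Sigalotti. Generic singularities of line fields on 2D manifolds. arXiv:1605.06295, 2016.

\bibitem{BN} I.~Bronshteyn and I.~Nikolaev. Structurally stable fields of line elements on surfaces. \emph{Nonlinear Anal.}, 34:461--477, 1998.

\bibitem{BF} J.~W. Bruce and D.~L. Fidal. On binary differential equations and umbilics. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 111:147--168, 1989.

\bibitem{Darboux} G.~Darboux. \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, volume IV, Note VII. Gauthier-Villars, Paris, 1896.

\bibitem{GS} R.~Garcia and J.~Sotomayor. Codimension two umbilic points on surfaces immersed in $\R^3$. arXiv:math/0601246, 2006.

\bibitem{Guinez} V.~Gu\'{\i}\~nez. Positive quadratic differential forms and foliations with singularities on surfaces. \emph{Trans. Amer. Math. Soc.}, 309:477--502, 1988.

\bibitem{Hartman} P.~Hartman. \emph{Ordinary Differential Equations}. Wiley, New York, 1964.

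\bibitem{HW} P.~Hartman and A.~Wintner. On the singularities in nets of curves defined by differential equations. \emph{Amer. J. Math.}, 75:277--297, 1953.

\bibitem{Hirsch} M.~W. Hirsch. \emph{Differential Topology}. Springer, New York, 1976.

\bibitem{Hopf} H.~Hopf. \emph{Differential Geometry in the Large}. Lecture Notes in Mathematics 1000. Springer, Berlin, 1983.

\bibitem{survey} J.~Sotomayor and R.~Garcia. Lines of curvature on surfaces, historical comments and recent developments. \emph{S\~ao Paulo J. Math. Sci.}, 2:99--143, 2008.

\bibitem{SG} J.~Sotomayor and C.~Gutierrez. Structurally stable configurations of lines of principal curvature. \emph{Ast\'erisque}, 98--99:195--215, 1982.

\bibitem{Strebel} K.~Strebel. \emph{Quadratic Differentials}. Springer, Berlin, 1984.

\end{thebibliography}

\end{document}
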